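\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{Counting Veronese surfaces beyond degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Exactly one rational normal curve passes through $d+3$ general points of $\P^d$. One can ask for the corresponding number for any Veronese variety, and a dimension count dictates how many points to impose.

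\begin{problem}[{\cite[Problem 1.1]{DP}}]\label{prob}
Find the number $\nu_{d,n}$ of $d$-uple Veronese $n$-folds through $\binom{n+d}{d}+n+1$ general points.
\end{problem}

For surfaces, Coble \cite{Co} showed that $\nu_{2,2}=4$, and Deopurkar and Patel \cite{DP} showed that $\nu_{3,2}=4246$. We compute the next number, and we determine the rate of growth of the whole sequence.

\begin{theorem}\label{main}
Eighteen general points of $\P^{14}$ lie on exactly $573\,958\,432$ $4$-uple Veronese surfaces. That is, $\nu_{4,2}=573\,958\,432$.
\end{theorem}

\begin{theorem}\label{growth}
There is a constant $c>0$ such that, for all $d\ge2$,
\[(cd)^{d(d+3)}\le \nu_{d,2}\le d^{\,d(d+3)}.\]
In particular $\log\nu_{d,2}=d^2\log d+O(d^2)$.
\end{theorem}

We do not obtain an exact formula for $\nu_{d,2}$ when $d\ge5$.

Here is an outline. In \S\ref{corr}, association turns the problem into the equation $\sum p_i\otimes x_i^d=0$, where the $p_i\in\C^3$ are given and the $x_i\in\C^3$ are unknown. When $d=4$, every solution of interest satisfies a unique bilinear relation between $x_i$ and $p_i$. Imposing this relation leads to a B\'ezout number $4^{18}$, which is far too large because the $x_i$ may lie on a line or a conic. In \S\ref{blow} we make three blow-ups, along which the Veronese surface itself degenerates. In \S\ref{excess} we prove that no excess remains, and in \S\ref{calc} we evaluate the three corrections.

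Theorem \ref{growth} is proved in \S\ref{grow}, which is independent of \S\S\ref{blow}--\ref{calc} apart from the inequality $\nu_{4,2}>0$. We solve the equations one row of monomials at a time, keeping the three coordinates of the $p_i$ in rows that are far apart. Each new point then contributes a factor of order $d^2$. A study of Hilbert functions shows that the resulting solutions come from Veronese surfaces. We end with some questions in \S\ref{quest}.

\subsection{Relation to other work}
The use of association goes back to Coble; see \cite{EP} for a modern account. Landesman and Patel \cite{LP} used it to relate $\nu_{3,2}$ to quadratic Cremona transformations, and this is the starting point of \cite{DP}. Our bilinear relation plays the role of that Cremona transformation. Shang \cite{Sh} proved $\nu_{2,n}\ge2^{n(n-1)}$ for odd $n$. We know of no published value or estimate of $\nu_{d,2}$ for $d\ge4$. Removing excess from a space of matrices by successive blow-ups is the method of Aluffi and Faber \cite{AF}. The degeneration in \S\ref{grow} is inspired by floor decompositions \cite{BM} and by Draisma's treatment of secant varieties \cite{Dr}.

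\subsection{Notation and conventions}
We work over $\C$, with rational Chow groups, and $\P V$ is the space of lines in $V$. The spaces $V$ and $W=\C^3$ have dimension $3$, and $m=\binom{d+2}2+3$. Unless stated otherwise, $p_1,\dots,p_m\in W$ have algebraically independent coordinates. A point of a projective space \emph{carries} a vector if the vector is nonzero and represents it. For $R\subset\C^s$, we write $R^2$ for the span of the coordinatewise products of pairs of elements of $R$.

\section{The correspondence}\label{corr}

\subsection{Association}
A \emph{solution} is a tuple $x\in V^m$ with
\begin{equation}\label{eq}
\sum_i p_i\otimes x_i^d=0\quad\text{in }W\otimes\Sym^dV.
\end{equation}
It is \emph{honest} if the $x_i^d$ span $\Sym^dV$.

\begin{proposition}\label{assoc}
The number of honest solutions modulo $\GL(V)\times\mu_d^m$ is $\nu_{d,2}$.
\end{proposition}

\begin{proof}
Embed $W^*$ in $\C^m$ by evaluation at the $p_i$. The images $e_i\in\C^m/W^*$ of the standard basis are $m$ general points. An honest solution gives an isomorphism $\C^m/W^*\to\Sym^dV$ with $e_i\mapsto x_i^d$, and hence a Veronese surface through the $e_i$. Every such surface arises from an isomorphism of this kind, which is unique up to $\GL(V)$.
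\end{proof}

\subsection{Counting parameters}
For $S\subset\{1,\dots,m\}$, call a subspace $B\subset\C^S$ \emph{balanced} if $\sum b_ip_i=0$ for all $b\in B$. A nonzero balanced vector has at least four nonzero entries, and a nonzero balanced subspace has dimension at most $|S|-3$.

\begin{lemma}\label{count}
Suppose that a balanced subspace $B$ belongs to a family $\mathcal G$ of subspaces of the same dimension, defined over $\overline{\mathbb Q}$. Then $\dim\mathcal G\ge3\dim B$. If equality holds, then $(B,p)$ is a generic point of the variety of pairs $(B',p')$ with $B'\in\mathcal G$ balanced for $p'$.
\end{lemma}

\begin{proof}
That variety has dimension $\dim\mathcal G+3(|S|-\dim B)$, and the coordinates of $p$ have transcendence degree $3|S|$.
\end{proof}

In practice $B$ is obtained by evaluating forms on a configuration of vectors. We bound $\dim\mathcal G$ by the number of parameters of the configuration, less the dimension of a group of linear symmetries. The stabilizers are finite because the vectors span. For an honest solution, the $3m-9$ parameters give equality in Lemma \ref{count}. So the $x_i$ are general, and there are finitely many orbits.

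\subsection{The bilinear relation}
From here until \S\ref{grow} we take $d=4$ and $m=18$.

\begin{lemma}\label{bilinear}
For an honest solution there is a nonzero $\sigma\in V^*\otimes W^*$, unique up to scale, with $\sigma(x_i,p_i)=0$ for all $i$. It is nondegenerate.
\end{lemma}

\begin{proof}
The ideal of $18$ general points in the plane has the resolution $0\to S(-7)^3\to S(-5)^3\oplus S(-6)$ over $S=\Sym V^*$, with a general Hilbert--Burch matrix \cite{GM}. The transposed matrix presents the canonical module. The graded pieces of this module are the spaces of linear relations among the $x_i^j$, and linear forms act coordinatewise. Its three generators span $W^*$. They satisfy exactly one linear syzygy, whose coefficients are three independent linear forms. This syzygy is $\sigma$.
\end{proof}

Use $\sigma$ to identify $V$ with $W^*$. Then $2^{17}\nu_{4,2}$ is the number of points $y=(x_i^2)$ of
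\[M_0=\P\big((\Sym^2W^*)^{18}\big)=\P^{107}\]
for which $x$ is an honest solution with $x_i(p_i)=0$ for all $i$.

\section{Three blow-ups}\label{blow}

\subsection{Models}
Let $\mathrm{Fl}\subset\P W^*\times\P W$ be the incidence variety. On $M_0$ put
\[\cR_{k,l}=H^0(\mathrm{Fl},\O(2k,l))\otimes\O_{M_0}(-k).\]
These form a bigraded algebra $\cR$, and there is a tautological map $y\colon\cR_{1,0}\to\O^{18}$.

A \emph{model} is a smooth Deligne--Mumford stack $M$ with a flat family $\cR$ of degenerations of this algebra, generated by $\cR_{1,0}$ and $\cR_{0,1}=W^*\otimes\O$, and a map $y\colon\cR_{1,0}\to\O^{18}$. A point of $M$ gives a quartic surface $X\subset\P^5$, a threefold $T\subset X\times\P W$, and vectors $y_1,\dots,y_{18}\in\C^6$.

Let $\Lambda_i\subset M$ be the locus where $(y_i,p_i)$ lies on the cone over $T$. Pulling back the flat family of these cones gives a class $[\Lambda_i]$ of codimension $4$ supported on $\Lambda_i$. On $\bigcap\Lambda_i$, the functional $f\mapsto\sum f(y_i,p_i)$ is a section of the rank $35$ bundle $\mathcal E=\cR_{2,1}^*$. Let $\Sigma(M)$ be its zero scheme. If $\dim M=107$ and $\Sigma(M)$ is proper, we set
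\[I(M)=2^{-17}\deg\Big(e(\mathcal E)\prod[\Lambda_i]\Big),\]
where the product is localized to $\Sigma(M)$. We may replace $M$ by any neighbourhood of $\Sigma(M)$. B\'ezout's theorem gives $I(M_0)=2^{-17}\,2^{18}\,2^{35}=4^{18}$.

Let $\widetilde M\to M$ be a blow-up, possibly weighted, along a smooth centre $Z$; see \cite{AO}. Let $M^+$ be the deformation to the normal cone, with parameter $\ep$. It has an action of $\mathbb G_m$, with equivariant parameter $z$. The quotient $[M^+/\mathbb G_m]$ contains $M$ and $\widetilde M$ as open substacks. We will extend $\cR$ equivariantly to $M^+$, which makes $\widetilde M$ a model.

\begin{lemma}\label{wall}
Let $\xi$ be an equivariant class on $M^+$ of codimension $\dim M$, whose support lies over a proper substack of $M$. If $N$ is the equivariant normal bundle of $Z$ in the normal cone, then
\[\deg\xi|_M-\deg\xi|_{\widetilde M}=\int_Z\frac{\xi|_Z}{e(N)}.\]
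\end{lemma}

\begin{proof}
The blow-up of $M\times\P^1$ along $Z\times0$, with weight one on the parameter, maps equivariantly to $[M^+/\mathbb G_m]$. Its fixed loci are $M$, $\widetilde M$ and $Z$. The integral of $\xi$ over it is zero for dimension reasons. Now apply the localization formula \cite{Kr}.
\end{proof}

\subsection{Lines}
Remove from $M_0$ the locus where all $y_i$ are multiples of one square. It misses $\Sigma(M_0)$, since at most two $p_i$ lie on a line. Let $Z_0$ be the smooth locus where the quadratic forms $y_i$ have a common kernel $a\in\P W$. Let $M_1$ be its blow-up, with weight $2$ on the eighteen functions $y_i(a,a)$ and weight $1$ on the other normal directions.

Choose a local basis $u_1,u_2,a$ of $W$, with dual basis $\pi_1,\pi_2,\pi_3$, and put $v=a/\ep$. We extend $\cR$ as the part of even degree in $(u,v)$ of
\[\O[u_1,u_2,v,\pi_1,\pi_2,\pi_3]/(\sigma),\qquad\sigma=u_1\pi_1+u_2\pi_2+\ep v\pi_3 .\]
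Thus $X$ is still a Veronese surface $\P V$, but $\sigma$ may have rank $2$. At a point of $\Sigma(M_1)$ we have $y_i=x_i^2$, where the $x_i$ span $V$.

\subsection{A line and a point}
Let $Z_1\subset M_1$ be the locus in the exceptional divisor where the coordinates of weight one vanish. Along it, $y(u_1v)=y(u_2v)=0$. Let $M_2$ be the ordinary blow-up of $Z_1$, with deformation parameter $\ep'$, and write $\ep=\ep't$.

We extend $\cR$ by adjoining $w_k=u_kv/\ep'$. This extension is flat. Indeed, before dividing by $\sigma$, a basis is given by dividing each monomial of degree $i$ in $u$ and degree $j$ in $v$ by $\ep'^{\min(i,j)}$. The correspondingly rescaled multiples of $\sigma$ have distinct leading terms, which come from $u_1\pi_1$, in every fibre.

Over $\ep'=0$, the surface $X$ is the union of a cubic scroll, with coordinates $u_ju_k,w_k$, and a plane, with coordinates $w_k,v^2$. They meet along the directrix of the scroll. The fibre of $\cR$ is reduced, with one component over each of them. These components have equations
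\[u_1\pi_1+u_2\pi_2=0\qquad\text{and}\qquad w_1\pi_1+w_2\pi_2+tv^2\pi_3=0.\]

On $M_2$, every fibre of $T\to X$ is a line, except over at most one point $q_0$. Hence:
\begin{equation}\label{two}
\text{no point of $X$ other than $q_0$ carries more than two of the $y_i$.}
\end{equation}

\begin{lemma}\label{kernel}
At a point of $\Sigma(M_2)$, the kernel of $y$ has dimension at most one. If it is spanned by $Q\ne0$, then $Q$ is a nonzerodivisor in the fibre of $\cR$. The curve $C=X\cap\{Q=0\}$ is then a reduced chain of rational curves, of degrees $(4)$, $(2,2)$, $(3,1)$ or $(2,1,1)$.
\end{lemma}

\begin{proof}
First let $X$ be a Veronese surface, and suppose that the $x_i$ lie on a pencil of conics. An isolated base point is separated from the rest of the base locus by a quartic. So if it carries some $x_i$, it carries at least four, and it is $q_0$. Since the $x_i$ span, they lie on the union of $q_0$ and a line missing $q_0$. This is a point of $Z_1$, a contradiction. A single conic through the $x_i$ is reduced, again because they span.

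Now let $X$ be reducible. The supports of $y(\Sym^2\langle u_1,u_2\rangle)$ and $y(v^2)$ are disjoint and nonempty. Each has at least four elements. A ruling of the scroll contains at most two points of the first support. So these points occupy at least six rulings, for otherwise a binary quartic in $u$ would give a balanced vector supported on one ruling. Therefore every nonzero $Q$ in the kernel involves $w$. Such a $Q$ is nonzero on both components. It cuts a line on the plane, and either a twisted cubic or a conic and a ruling on the scroll.

If the kernel had dimension two, it would contain elements $w_k-G_k(u)-c_kv^2$ for $k=1,2$. The binary cubic $u_1G_2-u_2G_1$ would have six roots, so $G_k=u_k\ell(u)$. This can be absorbed by changing $v$ to $v-\ep'\ell(u)$. Also $c_1\pi_1+c_2\pi_2+t\pi_3$ would vanish at four of the $p_i$, so $c_1=c_2=t=0$. The normal vector to $Z_1$ would then be zero, which is impossible.
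\end{proof}

\subsection{Conics}
Shrink $M_2$ so that $y$ has rank at least $5$ and its kernel is generated by a nonzerodivisor. Let $Z_2$ be the locus where the rank is $5$. It is smooth of codimension $13$. Indeed, the construction is $\GL_{18}$-equivariant, and near a point where $y_6=\dots=y_{18}=0$, the entries of these vectors are part of a local coordinate system.

Let $M_3$ be the blow-up of $Z_2$, and extend $\cR$ as $\cR[w]/(Q-\ep''w)$. On the exceptional divisor, $X$ is the cone over $C$. At every point of $\Sigma(M_3)$, the $y_i$ span $\C^6$.

\section{Absence of excess}\label{excess}

The goal of this section is the following.

\begin{theorem}\label{noexcess}
The scheme $\Sigma(M_3)$ is reduced and consists of the honest solutions. Hence $\nu_{4,2}=I(M_3)$.
\end{theorem}

Fix a point of $\Sigma(M_3)$, and let $R\subset\C^{18}$ be the image of $y$. Then $\dim R=6$, and $R^2$ is balanced. We go through the possibilities for $X$.

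\subsection{Points on rational curves}
Let $\cC_b$ be the closure of the set of $b$-dimensional subspaces of $\C^s$ obtained by evaluating binary forms of degree $b-1$ at $s$ vectors. For $s\ge4$ it has dimension at most $2s-4$. So a balanced member of $\cC_b$ satisfies
\begin{equation}\label{rs}
2s\ge3b+4.
\end{equation}
If $b\ge2$ and the vectors define only $n$ points of $\P^1$, the bound $2s-4$ improves to $s+n-4$. A spanning configuration on a connected nondegenerate curve of degree $r-1$ in $\P^{r-1}$ gives a member of $\cC_r$, since such a curve is a limit of rational normal curves \cite{CGMS}.

\begin{lemma}\label{rnc}
If $R'\in\cC_r$ and $R'^2$ is balanced, then $s\ge3r+1$.
\end{lemma}

\begin{proof}
Split $R'^2$ into indecomposable summands with disjoint supports. The restriction of $R'$ to one support is isomorphic to the subspace of $R'$ vanishing at suitable other coordinates. So it lies in some $\cC_{r'}$, and the numbers $r'$ add up to at least $r$. We may therefore assume that $R'^2$ is indecomposable, with full support. Kneser's inequality \cite[Theorem 3.3]{MZ} then says that $\dim R'^2\ge2r-1$. Thus $R'^2\in\cC_{2r-1}$, and \eqref{rs} applies.
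\end{proof}

We write $f_j$ for a binary form of degree $j$.

\begin{lemma}\label{linear}
Let $\alpha<\beta$. Let $(\xi_i,w_i)\in(\C^2\setminus0)\times\C$, where the $\xi_i$ define more than $\alpha+\beta$ points of $\P^1$. Let $B$ be the space of values of the expressions $f_\alpha(\xi)w+f_\beta(\xi)$. If evaluation is not injective, then $B\in\cC_{\dim B}$, and the points lie on a curve $gw=g'$ with $\deg g=\dim B-\beta-1$. Moreover $g$ and $g'$ are coprime, unless $B$ contains a nonzero vector supported over one point of $\P^1$.
\end{lemma}

\begin{proof}
The determinant of two elements of the kernel has degree $\alpha+\beta$, so it vanishes. Hence the kernel consists of the multiples of one expression $gw-g'$, and this gives the value of $\deg g$. Deform $g,g'$ to coprime forms, moving the points along. The space of values then consists of the forms of degree $\beta+\deg g$, divided by $g$. So $B\in\cC_{\dim B}$. If $g$ and $g'$ have a common linear factor, removing it produces the vector in the last statement.
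\end{proof}

\subsection{Irreducible surfaces}

\begin{proposition}\label{ver}
If $X$ is a Veronese surface, then the solution is honest.
\end{proposition}

\begin{proof}
The $x_i$ lie on no conic. Let $H$ be the space of quartics through them, so that $\dim R^2=15-\dim H$. If $\dim H=1$, there are $36+14-9<42$ parameters, against Lemma \ref{count}. Suppose that $\dim H\ge2$. Let $F$ be the greatest common divisor of $H$, and let $e$ be its degree. Let $\Gamma'$ be the set of points off $F$ that carry some $x_i$. It lies in a complete intersection of two curves of degree $4-e$.

We claim that $\Gamma'$ satisfies at most one linear relation in degree $4-e$. There are no relations if $e\ge2$, and there is at most one if $e=1$. If $e=0$, the relations correspond to the linear forms vanishing on the residual scheme in the complete intersection. Two relations would force $|\Gamma'|\ge15$ and $\dim R^2=13$, whereas there are only $18+26-9<39$ parameters. This proves the claim. A relation, if it exists, involves at least five points.

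Apply \eqref{eq} to the multiples of $F$. Each $q\in\Gamma'$ contributes a combination of the $p_i$ with $x_i$ at $q$, all of whose coefficients are nonzero. By the claim, these combinations either all vanish, or at least five of them are nonzero and proportional. The second case is excluded by \eqref{two}, because three chords through disjoint pairs of the $p_i$ are not concurrent. So $\Gamma'\subset\{q_0\}$, and $e\ge2$.

Suppose that $\Gamma'=\{q_0\}$. Then $q_0$ carries at least four vectors, and the others, at most $14$ in number, form a solution by themselves. They span $V$, and the quartics through them are exactly the multiples of $F$. For $e=2$ there are $28+5-9<27$ parameters, and for $e=3$ there are $28+9-9<36$. Both are impossible.

So $\Gamma'=\varnothing$, $e=3$ and $\dim R^2=12$. There are $36+9-9$ parameters, and equality holds in Lemma \ref{count}. Thus the $x_i$ form a general divisor $\Gamma$ on a general cubic. The space $W^*$ is a general net in $H^0(N)$, where $N=\O(\Gamma)(-4)$ has degree $6$. The form $\sigma$ gives a section of $N(1)$ with $18$ zeros. So $\sigma$ lies in the kernel of $W^*\otimes H^0(\O(1))\to H^0(N(1))$.

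This kernel is zero for a general net. To see this, write $N=L_1\otimes L_2$, where $L_i\not\cong\O(1)$ has degree $3$. Three general sections of $L_1\oplus L_2$ give an exact sequence
\[0\to L_1^{-1}\oplus L_2^{-1}\to\O^3\to N\to0,\]
and $H^0(L_i^{-1}(1))=0$. We conclude that $H=0$.
\end{proof}

\begin{lemma}\label{cone}
Let $\delta\in\{1,2,4\}$, and let $s$ vectors $(\xi_i^\delta,w_i)$ span $\Sym^\delta\C^2\oplus\C$. Let $R'$ be the space of values of linear forms, and $B$ that of the expressions $f_\delta w+f_{2\delta}$.
\begin{enumerate}
\item[(a)] If $\delta\le2$, all $\xi_i\ne0$, and $B$ is balanced, then $s\ge3\delta+5$.
\item[(b)] If $R'^2$ is balanced, then $s\ge3\delta+6$. If moreover $\delta=4$, then $s\ge19$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the bound fails, and let the nonzero $\xi_i$ define $n\ge\delta+1$ points. In (b) with $\delta=1$, choose coordinates so that $n\ge3$. If $n\le2\delta+1$, each of these points occurs at least four times, and $s\ge4n$ is too large. So the values of the $f_{2\delta}$ form a space of dimension $2\delta+1$. Then $s+n-4\ge6\delta+3$, whence $n>3\delta$. Thus Lemma \ref{linear} applies.

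(a) If evaluation is injective, then $s\ge\dim B+3=3\delta+5$. Otherwise $\deg g\ge1$ because the vectors span, and \eqref{rs} gives the same bound.

(b) If evaluation is not injective, \eqref{rs} gives $\deg g\le1$. All the vectors, including any at the vertex, then lie on a connected curve of degree $\delta+1$. Lemma \ref{rnc} gives $s\ge3\delta+7$.

If evaluation is injective, then $\dim R'^2$ is $3\delta+3$ or $3\delta+2$. In the first case there are $3s-(\delta+6)$ parameters, so $3s\ge10\delta+15$. In the second case we may complete the square and assume that $w^2=f_{2\delta}$ at all the points. There are then $2s+(2\delta+1)-5$ parameters, so $2s\ge7\delta+10$. Each inequality implies the stated bound.
\end{proof}

In particular, $X$ is not the cone over an irreducible curve.

\subsection{Reducible surfaces}

\begin{proposition}\label{three}
$X$ is not the cone over a chain of degrees $(2,1,1)$.
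\end{proposition}

\begin{proof}
The middle line of the chain is a ruling of the scroll, so at most two of the $y_i$ project to its interior. A quadric vanishing on the other two components shows that none do. The conic and the last line span complementary subspaces. By Lemma \ref{rnc}, at least $10$ vectors project to the conic and at least $7$ to the line.

Since $11+8>18$, Lemma \ref{cone}(a) shows that $w$ is a linear function of the projection on one of these two sets. So $R$ splits as a direct sum, with one summand supported on that set. The other summand contradicts Lemma \ref{cone}(b), with $\delta=1$ and $s\le8$, or with $\delta=2$ and $s\le11$.
\end{proof}

In the remaining cases $X=X_1\cup X_2$, where the components have degrees $\delta_1+\delta_2=4$ and meet along a line $L$. Each $X_a$ is a plane, or a quadric or cubic cone with ruling $L$, or a cubic scroll with directrix $L$. Let $X_a\setminus L$ carry $s_a=3\delta_a+k_a>0$ of the vectors, and let $s_0$ be the number of remaining vectors. Then
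\[k_1+k_2+s_0=6.\]
The quadrics on $X_a$ vanishing on $L$ form a space of dimension $3\delta_a$. Their values form a balanced subspace $B_a\subset\C^{s_a}$. Call $X_a$ \emph{full} if $\dim B_a=3\delta_a$, and \emph{thin} otherwise. If $X_a$ is full, then $k_a\ge3$.

Suppose that $\delta_a\ge2$. Through $T$, the rulings of $X_a$ correspond to the lines through a point of $\P W$. This could fail only if $C$ is a pair of lines in $\P V$, one of which passes through $q_0$. That line would carry at most two vectors away from $q_0$. Binary forms would then show that it carries none away from $q_0$ and the node. The $x_i$ would lie on a pencil of conics, contrary to Lemma \ref{kernel}.

Hence no ruling contains more than two of the $s_a$ points, and they occupy at least $s_a-2$ rulings. Up to a common factor, the quadrics vanishing on $L$ are the expressions $f_\alpha w+f_\beta$. Here $(\alpha,\beta)$ is $(1,3)$ for the quadric cone, $(2,5)$ for the cubic cone, and $(3,4)$ for the scroll. The $f_\beta$ are evaluated injectively, since no balanced vector is supported on a ruling. So \eqref{rs} gives $s_a\ge8$, $11$ and $10$ respectively, and Lemma \ref{linear} applies.

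It follows that the points on a thin $X_a$ lie on an irreducible rational curve $Y_a$ of degree $\delta_a-1+\ell_a$, where
\begin{equation}\label{thin}
\dim B_a=2\delta_a-1+\ell_a,\qquad 2k_a\ge3\ell_a+1 .
\end{equation}
Here $\ell_a=\deg g\le3$ for the scroll, and $\ell_a=\deg g+1\le\delta_a$ for a cone. The same holds for a thin plane, where $Y_a$ is a line ($\ell_a=1$) or a point ($\ell_a=0$). If $\ell_a\le2$, then $Y_a$ is a rational normal curve, or a point, whose intersection with $L$ has length $\ell_a$. In all cases $k_a\ge1$, and so $k_a\le5$.

\begin{lemma}\label{thinthin}
At least one component is full.
\end{lemma}

\begin{proof}
Suppose that both are thin. If $\ell_1,\ell_2\le1$, then $Y_1\cup L\cup Y_2$ lies in a connected curve of degree $5$. This contradicts Lemma \ref{rnc}.

If $\ell_1=2$, then $k_1\ge4$, so $\ell_2+s_0\le1$. The span of $Y_2$ and the $s_0$ vectors then meets the span of $X_1$ in at most one point $q$. If $q$ exists and lies on $Y_1$, all the vectors again lie on a connected quintic. Otherwise, every quadric on $Y_1$ extends to one vanishing at all the other vectors. Lemma \ref{rnc} for $Y_1$ then gives $k_1\ge7$.

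If $\ell_1=3$, then $\delta_1=3$, $s_1=14$, $s_0=0$, and $Y_2$ is a point. So all quadrics on $Y_1$ give balanced vectors. They include $g$ times every binary form of degree $8$, which contradicts \eqref{rs}.
\end{proof}

\begin{lemma}\label{full}
If $X_a$ is full, the quadrics on $X_a$ through its $s_a$ points form a space $J$ of dimension at most one.
\end{lemma}

\begin{proof}
Suppose that $\dim J\ge2$. Note that $J$ restricts injectively to $L$.

If $X_a$ is a plane, then $s_a\le8$, and the points lie in the base locus of a pencil of conics. If this locus is finite, $B_a$ has at most $s_a-1<9$ parameters. If it is a line and a point, $B_a$ splits, and $s_a\ge5+4$.

If $X_a$ is a cone of degree $\delta$, some nonzero element of $J$ has the form $f_\delta w+f_{2\delta}$. Deforming it as in Lemma \ref{linear} shows that $B_a\in\cC_{3\delta}$. Then \eqref{rs} gives $k_a\ge7$ if $\delta=3$, and $k_a\ge5$ if $\delta=2$. In the second case the other component is a quadric cone, which has $k\ge2$. Both cases are impossible.

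If $X_a$ is the scroll, its quadrics are the plane quartics $f_2(u)v^2+f_3(u)v+f_4(u)$, and its cone has a group of automorphisms of dimension $7$. Choose a pencil in $J$, and let $F$ be its fixed part, of degree $e$.
\begin{itemize}
\item If $F$ is linear in $v$, the points off $F$ lie on $n\le7-2e$ rulings. There are at most $n+2$ of them. The quartics $Ff_{4-e}$ give a balanced space of dimension $5-e$. So $2n-2\ge3(5-e)$, which is false.
\item If $F$ does not involve $v$, it is trivial or a single ruling. The configuration has at most $s_a+20-7$ parameters.
\item If $F$ is quadratic in $v$, it is a conic or a cubic containing all the points. The configuration has at most $2s_a+8-7$ parameters. Moreover $B_a$ is a limit of complete series of degree $9$ on curves of genus one, so it has at most $2s_a$ parameters.
\end{itemize}
Since $\dim B_a=9$, we must have $s_a=14$. Then $s_0=0$, and the plane carries its vectors at one point. So all quadrics on the scroll give a balanced space, of dimension $12-\dim J$, with at most $29$ parameters. Hence $\dim J=3$. We may now choose the pencil with leading coefficients $u_1^2$ and $u_2^2$. The last two bounds on the configuration drop to $14+18-7$ and $28+5-7$. Both are less than $27$, a contradiction.
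\end{proof}

\begin{proof}[Proof of Theorem \ref{noexcess}]
Suppose that $X=X_1\cup X_2$, with $X_1$ full. Let $j$ be the dimension of the space of restrictions to $L$ of the quadrics through all the $y_i$. Then $j\le1$ by Lemma \ref{full}, and
\[\dim R^2=\dim B_1+\dim B_2+3-j.\]
The cone over $X_1$ has at least $7$ dimensions of automorphisms preserving $L$, and the cone over $X$ has at least $10$.

\emph{Suppose that $X_2$ is full.} If $j=0$, there are $54-10<45$ parameters. If $j=1$, there are $36+14-10<42$.

Otherwise $X_2$ is thin, and $\ell_2\le1$ because $k_2\le3$.

\emph{Suppose that $\ell_2=1$}, so that $k_1\le4$. The cone over $X_1\cup Y_2$ has at least $8$ dimensions of automorphisms preserving $L$. If $j=0$, the number of parameters is
\[3s_1+2s_2+2s_0-8=9\delta_1+6\delta_2+4+k_1<3\dim R^2.\]
If $j=1$, the $s_1$ points lie on a quadric section of $X_1$. This section passes through $Y_2\cap L$, because more than $2\delta_2$ points of $Y_2$ carry vectors. (When $\delta_2=1$, two points would need four vectors each.) The number of parameters is then
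\[36+(3\delta_1+1)-8=9\delta_1+6\delta_2+5<3\dim R^2.\]

\emph{Suppose that $\ell_2=0$.} Then $R$ splits. The summand on $X_1$ has a balanced square of dimension $3\delta_1+3-j$, and $k_1+s_0\le5$. If $j=0$, there are $3s_1+2s_0-7\le9\delta_1+8$ parameters. If $j=1$, there are $2s_1+2s_0+(3\delta_1+2)-7\le9\delta_1+5$.

Every case contradicts Lemma \ref{count}. By Proposition \ref{ver}, Lemma \ref{cone} and Proposition \ref{three}, only honest solutions remain. Conversely, these avoid the three centres. As $p$ varies, the general honest solutions form a smooth scheme: $x$ is arbitrary, and then $p$ and $\sigma$ are cut out by linear equations of constant rank. By generic smoothness, $\Sigma(M_3)$ is reduced.
\end{proof}

\section{Intersection numbers}\label{calc}

\subsection{The first two corrections}
Let $h$ be the hyperplane class of $\P W\ni a$, and put $U=W/a$. The centre $Z_0$ is open in the bundle $\P((\Sym^2U^*)^{18})$ over $\P W$, whose hyperplane class we call $2\zeta$. The centre $Z_1$ is a $\mu_2$-gerbe over a $\P^{17}$-bundle over $Z_0$. All our data extend to these compactifications, and $\Sigma$ acquires no new points there.

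On either centre, $\cR_{1,0}^*$ has equivariant Chern roots
\begin{equation}\label{roots}
2\zeta+2r,\quad2\zeta+r+r',\quad2\zeta+2r';\qquad\omega+r,\quad\omega+r';\qquad2\eta .
\end{equation}
Here $r,r'$ are the roots of $U^*$, so that $r+r'=-h$ and $rr'=h^2$. On $Z_0$ we have $\eta=\zeta+h+z$ and $\omega=\zeta+\eta$. On $Z_1$, the class $2\eta$ is the hyperplane class of $\P^{17}$, and $\omega=\zeta+\eta+z$.

On the centres, $\cR_{2,1}$ is a sum of twists of the bundles $(W^*\otimes\Sym^kU)/\Sym^{k-1}U$. The dual of such a bundle, twisted by a class $\lambda$, has Euler class
\[E_k(\lambda)=\lambda^{2k+3}(1+h/\lambda)^{-k(k+2)}.\]

Write $[\Lambda_i]=\psi\,e(\cR_{1,0}^*)$. For $a\ne p_i$, the fibre over $p_i$ of the cone over $T$ is a quadric cone in a three-dimensional space with weights $2\zeta-2h$, $\omega-h$, $2\eta$. Its equation has weight $2\zeta+2\eta-2h$. This determines $\psi$ modulo $h^2$.

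There is no $h^2$ term. Indeed, the family of quadric cones extends over the blow-up of $\P W$ at $p_i$, where $h$ is replaced by a class of square zero. No further component lies over $a=p_i$, because the fibre there has dimension only $3$. Therefore
\[2\psi=\frac{\zeta+\eta}{\zeta\eta\omega}\Big(1+\frac h\zeta+\frac h\omega-\frac h{\zeta+\eta}\Big).\]
Set
\[\Phi=4^{-17}(2\psi)^{18}E_4(4\zeta)E_3(\omega+2\zeta)E_2(2\omega)E_1(\omega+2\eta)E_0(4\eta).\]

The factor $e(\cR_{1,0}^*)^{18}$ cancels most of $e(N)$, and it turns the integrals over the projective bundles into residues. What is left of $N$ is the negative of the tangent bundle of $\P W$. Its twisted Euler class is $(\eta-\zeta)^3/(\eta-\zeta-h)$ on $Z_0$, and $(\omega-2\zeta)^3/(\omega-2\zeta-h)$ on $Z_1$. On $Z_1$ there is also the direction $t$, of weight $\omega-2\eta+h$.

Write $\Res_\eta$ for the coefficient of $\eta^{-1}$ in the expansion at infinity, and $[h^2]$ for the coefficient of $h^2$. Define
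\begin{align*}
\cA_0(f)&=\Res_\zeta\Res_\eta\,[h^2]\ \frac{(\eta-\zeta)^3\,f|_{\omega=\zeta+\eta}}{(\eta-\zeta-h)^2},\\
\cA_1(f)&=\Res_\zeta\Res_\eta\Res_\omega\,[h^2]\ \frac{(\omega-2\zeta)^3\,f}{(\omega-2\zeta-h)(\omega-2\eta+h)(\omega-\zeta-\eta)}.
\end{align*}
In each denominator, the last factor is $z$, which extracts the constant term in $z$. The integral over $Z_0$ contributes a factor $2$, from the hyperplane class $2\zeta$. So does the integral over $Z_1$, from two such classes and the gerbe. This factor is included in $4^{-17}=2\cdot2^{-17}2^{-18}$. Lemma \ref{wall} now gives
\[I(M_0)-I(M_1)=\cA_0(\Phi),\qquad I(M_1)-I(M_2)=\cA_1(\Phi).\]

\subsection{The third correction}
On $\P\cR_{1,0}$, let $Q$ be the tautological element, and put $\gamma=c_1(\O(1))$. Then $Z_2$ is the zero locus of $y(Q)$, of class $\gamma^{18}$. Put $\upsilon=\gamma+z$. The normal bundle of $Z_2$ is $18\,\O-\cR_{1,0}+\O(-1)$, twisted by $\upsilon$.

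On $Z_2$, the extension of $\mathcal E$ has three pieces, of degrees $0,1,2$ in $w$. The first is $\mathcal E'=(\cR_{2,1}/Q\cR_{1,1})^*$. The second is $\cR_{1,1}^*-3\,\O(1)$, twisted by $\upsilon$. The third has Euler class $(2\upsilon)^3$. Divide the Euler classes of the last two by $e(N)$ and take the constant term in $z$. The result is
\[\Theta=8\,c_2\big(\cR_{1,1}^*+\cR_{1,0}-3\,\O(1)-2\,\O(-1)\big).\]
So Lemma \ref{wall} gives $I(M_2)-I(M_3)=J(M_2)$, where
\[J(M)=2^{-17}\int_{\P\cR_{1,0}}\Theta\,\gamma^{18}\,e(\mathcal E')\prod[\Lambda_i].\]

The integrand is supported over $\Sigma(M)$, on the locus $y(Q)=0$. There $Q$ is a nonzerodivisor, so $\mathcal E'$ is a vector bundle. This holds on $M_0,M_1,M_2$ and on the first two deformation spaces, by the proof of Lemma \ref{kernel}. We may therefore push the integrand down and apply Lemma \ref{wall} twice more.

On $Z_0$ and $Z_1$, the roots \eqref{roots} give $\Theta=4(P_1^2-P_2)$, where
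\begin{align*}
P_1&=8\zeta+3\omega+4\eta-7h-\gamma,\\
P_2&=40\zeta^2+7\omega^2+16\eta^2-(44\zeta+8\omega)h-15h^2-5\gamma^2.
\end{align*}
Put
\[K(\gamma)=\frac{\gamma^{18}\,\Theta}{E_2(\gamma+2\zeta)E_1(\gamma+\omega)E_0(\gamma+2\eta)}.\]
Let $\Pi_u,\Pi_w,\Pi_v$ be the sums of $K(\rho)/\prod_{\rho'\ne\rho}(\rho-\rho')$ as $\rho$ runs over the three groups of roots in \eqref{roots}. The product runs over the other five roots. These are the contributions of the three fixed components in the fibres of $\P\cR_{1,0}$. Over $Z_1$, only the middle component meets the support. Hence
\[J(M_0)-J(M_1)=\cA_0\big(\Phi(\Pi_u+\Pi_w+\Pi_v)\big),\qquad J(M_1)-J(M_2)=\cA_1(\Phi\Pi_w).\]

\subsection{Evaluation}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to extract coefficients of explicit rational functions. We did this by hand, and we record the intermediate expressions. By homogeneity we may set $\zeta=1$. Write
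\[b_1=\frac1{\eta-1},\quad b_2=\frac1{\eta+1},\quad b_3=\frac1{\eta+3},\quad b_4=\frac1{3\eta+1},\]
and $\langle c_0,\dots,c_4\rangle=\sum c_k\eta^k$. The first two corrections are
\begin{align*}
\cA_0(\Phi)={}&2\Res_\eta\frac{(\eta-1)(\eta+1)^7(\eta+3)^9(3\eta+1)^5}{\eta^{15}}\\
&\times\Big(\tfrac{255}4+11b_1-20b_2-\tfrac{1665}8b_3+\tfrac{27}8b_4+3b_1^2+9b_2^2+120b_3^2+6b_4^2\Big)\\
={}&55\,209\,274\,881,\\[4pt]
\cA_1(\Phi)={}&2[\eta^{14}]\Big(153\eta^2(1+\eta)^{16}\langle163,3474,7232,4366,781\rangle\\
&\qquad-18\eta(1+\eta)^{17}\langle73,20931,46229,27505,4686\rangle\\
&\qquad+\tfrac14(1+\eta)^{18}\langle-18103,232902,584856,352026,58575\rangle\Big)\\
={}&5\,473\,310\,463 .
\end{align*}
Subtracting these from $4^{18}$ gives $I(M_2)=8\,036\,891\,392$.

On $M_0\times\P^5$ we have $\gamma=2+g$, where $g$ is the hyperplane class of $\P^5$, and $\Theta=24(32-2g+g^2)$. So
\[J(M_0)=4^{18}[g^5]\,\frac{24(32-2g+g^2)(2+g)^{18}}{(4+g)^{15}}=65\,896\,710\,144.\]
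The term $\cA_0(\Phi\Pi_u)$ vanishes, because its integrand is $O(\eta^{-2})$ at infinity. The other terms are
\begin{align*}
\cA_0(\Phi\Pi_v)={}&64\Res_\eta\frac{(\eta+3)^9}{(\eta-1)^4}\,[h^2]\,\frac{(1+12h+\frac{255}4h^2)(1-\frac12b_1h+\frac14b_1^2h^2)}{(1+b_3h)^{15}}\\
&\times\big(11\eta^2+48\eta+37-(31\eta+51)h+32h^2\big)\\
={}&138\,483\,007\,488,\\[4pt]
\cA_0(\Phi\Pi_w)={}&-\tfrac12\Res_\eta\frac{(\eta+1)^{20}(\eta+3)^2(3\eta+1)^2}{\eta^{15}(\eta-1)^3}\\
&\times\Big(\tfrac{24735\eta+89343}8+\tfrac{2487}2b_1-792b_1^2+1248b_1^3-\tfrac{133183}2b_2+47402b_2^2\\
&\qquad-7020b_2^3+\tfrac{39557}2b_3-16328b_3^2+\tfrac{13231}2b_4-584b_4^2\Big)\\
={}&-\big(85\,518\,433\,998+\tfrac38\big),\\[4pt]
\cA_1(\Phi\Pi_w)={}&\tfrac12[\eta^{14}]\Big(\tfrac{153}2\eta^2(1+\eta)^{16}\langle1163,26550,58124,34890,6249\rangle\\
&\qquad+\tfrac92\eta(1+\eta)^{17}\langle1369,-312099,-744041,-439553,-74988\rangle\\
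&\qquad+\tfrac18(1+\eta)^{18}\langle-167527,1648806,4715148,2812482,468675\rangle\Big)\\
={}&5\,469\,203\,694+\tfrac38 .
\end{align*}
Thus $J(M_2)=7\,462\,932\,960$. By Theorem \ref{noexcess},
\[\nu_{4,2}=I(M_2)-J(M_2)=573\,958\,432.\qedhere\]
\end{proof}

\begin{remark}
As a check on the method, we carried out the analogous calculation for $d=3$. There a solution lies on a pencil of bilinear forms. So one inserts the class $\zeta$ in $I$, and uses it in place of $\Theta$ in $J$. The second corrections to $I$ and $J$ cancel, and one finds
\[\big(3^{12}-483808\tfrac23\big)-\big(403200-359813\tfrac23\big)=4246,\]
in agreement with \cite{DP}. This check is not used in any proof.
\end{remark}

\section{Growth of the count}\label{grow}

Now let $d$ be arbitrary. For the upper bound in Theorem \ref{growth}, normalize $x_1,x_2,x_3$ to be a fixed basis. Then \eqref{eq} is a system of $3(m-3)$ equations of degree $d$ in as many unknowns. Each Veronese surface gives $d^{m-1}$ isolated solutions. So B\'ezout's theorem gives
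\[\nu_{d,2}\le d^{\,2m-8}=d^{\,d(d+3)}.\]
For the lower bound we may assume that $d\ge5$, since $\nu_{d,2}>0$ for $d\le4$.

\subsection{A criterion for honesty}
Call a solution \emph{nondegenerate} if the $x_i$ define $m$ distinct points and the differential of \eqref{eq} with respect to $x$ is surjective.

\begin{proposition}\label{honest}
For $d\ge5$ and generic $p$, every nondegenerate solution is honest.
\end{proposition}

We recall some facts about a set $\Gamma$ of $s$ points in the plane. Let $e$ be the least degree of a curve containing $\Gamma$, and let $n_0\ge\dots\ge n_{e-1}\ge e$ be its numerical character. Then $s=\sum(n_i-i)$, and $h^1(\mathcal I_\Gamma(j))=\sum(n_i-j-1)_+$ for $j\ge e-1$.

If $(h_i)$ is the first difference of the Hilbert function, then the sets with this Hilbert function form a family of dimension $1+s+\sum h_i(h_{i+1}-h_{i+2})$; see \cite{Go,DV}. Equivalently, their codimension is
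\begin{equation}\label{codim}
\sum(n_i-e-1)+\delta+\Pi,
\end{equation}
where $\delta=\#\{i:n_i=e\}=h^0(\mathcal I_\Gamma(e))-1$ and $\Pi=\#\{i<i':n_i-n_{i'}\ge2\}$.

Finally, suppose that $n_{c-1}\ge n_c+2$; we call this a gap. Then there is a curve of degree $c$ such that the points of $\Gamma$ off it have character $(n_i-c)_{i\ge c}$ \cite{ElP}.

\begin{proof}[Proof of Proposition \ref{honest}]
Let $\Gamma$ be the set of points of the solution, and suppose that $t=d-e\ge0$. Put $a_i=n_i-d-1\ge-t-1$. Let $k$ be the sum of the positive $a_i$. Let $N$ be the number of negative $a_i$, and $-A$ their sum. The solution imposes $m-k$ conditions on forms of degree $d$. If $\Gamma$ is not collinear, Lemma \ref{count} and \eqref{codim} give
\begin{equation}\label{ineq}
3k-9\ge k-A+et+\delta+\Pi.
\end{equation}
A collinear solution is degenerate, as the multiples of the square of the line show.

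We claim that $\Pi\ge3A$. We may assume that $N>0$. Remove from $\Gamma$ the points on the curve given by the last gap, if there is one. After rescaling, the remaining points form a solution in lower degree, with the same $t$. Their sequence $(a_i)$ is the last gap-free segment of the original one. Mark their invariants with primes.

Since $k'>0$, this segment has $P\ge1$ positive entries, and it contains all the negative entries. Having no gaps, it satisfies
\[2k'\le P(P+1),\qquad2A\le N(N+1),\qquad e'\ge P+1+N.\]
An entry $-a<0$ is at least $2$ less than $P+a-1$ others. So $\Pi\ge\Pi'\ge A+N(P-1)$, and it suffices to show that $N(P-1)\ge2A$. This is clear if $N\le P-2$. Otherwise \eqref{ineq}, applied to the smaller solution, gives
\[P(P+1)\ge9+e't+N(P-1)\ge9+2Pt+(P-1)^2.\]
So $(3-2t)P\ge10$, which forces $P-1\ge2(t+1)$. Since $A\le N(t+1)$, the claim follows.

From $|\Gamma|=m$ we get $k-A=3+\binom{t+2}2$. With the claim, \eqref{ineq} becomes
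\[\chi:=t(t+3-e)\ge1+\delta.\]
Hence $e\le t+2$. If $\delta>0$, the last segment would contain every integer from $-t-1$ to $1$, so that $e\ge t+3$. Thus $\delta=0$, and $\Gamma$ lies on a unique curve $f$ of degree $e$. Also $\chi\ge2$, since $\chi=1$ would force $d=4$.

For $g\in\Sym^tV^*\otimes W^*$, equation \eqref{eq} says that the vector $(g(x_i,p_i))_i$ is orthogonal to the values of the forms of degree $e$. The space of $g$ with $g(x_i,p_i)=0$ for all $i$ therefore has dimension at least
\[3\binom{t+2}2-\Big(m-\binom{e+2}2+1\Big)=\chi-1>0.\]
For such a $g$, the curve $f\cdot g(\,\cdot\,,p_i)$ is singular at $x_i$ for every $i$. So $fg$ annihilates the image of the differential, a contradiction.
\end{proof}

\subsection{Adding rows}
We now let $p_i=(p_{i0},p_{i1},p_{i2})$ vary. Write $x_i^d=\lambda_i(1,\xi_i,\eta_i)^d$. Equation \eqref{eq} says that the moments
\[\mu_j(a,b)=\sum_i\lambda_ip_{ij}\xi_i^a\eta_i^b,\qquad a+b\le d,\]
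all vanish. The moments with given $j$ and $b$ form a row of length $d+1-b$.

Given $l=(l_0,l_1,l_2)$, put $b_j=d+1-l_j$. Consider the system $\mu_j(a,b)=0$ for all $b<b_j$, in $s$ points, where $3s-7$ is the number of equations. It is invariant under the $7$-dimensional subgroup $G\subset\GL_3$ fixing the point $[0:0:1]$. We remove this symmetry by fixing $\lambda_1$ and the first three points, chosen non-collinear with distinct $\xi_i$. Let $\tau_j=(\mu_j(a,b_j))_{a<l_j}$ be the next row.

Call a solution of this square system \emph{simple} if its points are distinct, all $\lambda_i\ne0$, and the Jacobian is invertible. A simple solution extends to an analytic function of $p$. Call it \emph{fertile} if the resulting map $p\mapsto(\tau_0,\tau_1,\tau_2)$ is generically submersive. Let $F(l)$ be the largest number of fertile solutions for a single $p$.

\begin{lemma}\label{move}
Let $S$ be a set of two or three indices. Suppose that the $l_j$ for $j\in S$ are positive and distinct, have sum $3r$, and are at most $2r$. Let $l'$ be obtained by lowering each of them by one. Then $F(l')\ge F(l)$. If $S=\{j,k\}$, then
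\[F(l')\ge r!\,|l_j-l_k|^r\,F(l).\]
\end{lemma}

\begin{proof}
Add $r$ points $(\lambda_i,\xi_i,\eta_i/\ep)$. Take $p_{ij}=\ep^{b_j}c_{ij}$ for $j\in S$, and $p_{ij}=0$ otherwise. The new system is polynomial in $\ep$. At $\ep=0$ it consists of the old system and the equations
\begin{equation}\label{block}
\Big(\sum_iw_{ij}\xi_i^a\Big)_{a<l_j}=-\tau_j\quad(j\in S),\qquad\text{where }w_{ij}=\lambda_ic_{ij}\eta_i^{b_j}.
\end{equation}

We claim that the Jacobian of \eqref{block} in $(\lambda,\xi,\eta)$ is invertible for general $(\xi,w)$. An element of its cokernel is a tuple of polynomials $\phi_j$, with $\deg\phi_j<l_j$, such that at each $\xi_i$
\[\sum_jw_{ij}\phi_j=\sum_jb_jw_{ij}\phi_j=\sum_jw_{ij}\phi_j'=0.\]
Let $(j,k,k')$ be an ordering of the indices with $j,k\in S$, and let $w_{ij}\gg w_{ik}\gg w_{ik'}$. Since $b_j\ne b_k$, the conditions at $\xi_i$ tend to $\phi_j=\phi_j'=\phi_k=0$. So it suffices to choose $r$ orderings that impose exactly $l_j$ conditions on each $\phi_j$.

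Count $l_j$ as $0$ for $j\notin S$. We must write the nonzero vector $(l_j-r)_j$ as a sum of $r$ roots $e_j-e_{k'}$ of type $A_2$. It is a sum of $\max|l_j-r|\le r$ roots, and every root is a sum of two roots. This proves the claim.

Take $p$ and $c$ generic. For a fertile old solution, $\tau$ is generic. So \eqref{block} has solutions, and all of them are simple. For each of them, $(\xi,w,\eta)$ and the row $\tau_j$ with $j\notin S$ are jointly generic.

If $S=\{j,k\}$, one solution gives $r!\,|l_j-l_k|^r$ solutions. Indeed, we may permute the pairs $(\xi_i,w_i)$, and then solve for each $(\lambda_i,\eta_i)$ in $|b_j-b_k|$ ways.

All these solutions persist for small $\ep$. For $j\in S$, the new row $\ep\tau_j'$ tends to $(\sum_iw_{ij}\eta_i\xi_i^a)_{a<l_j-1}$. By the claim, these rows are generic. The remaining row, if there is one, is unchanged at $\ep=0$. So the new solutions are fertile.
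\end{proof}

We call these operations \emph{pair moves} and \emph{triple moves}.

\begin{lemma}\label{seed}
We have $F(d-3,d-2,d-1)\ge1$.
\end{lemma}

\begin{proof}
Start with $l=(d-2,d-1,d)$, so that $(b_0,b_1,b_2)=(3,2,1)$ and $s=2d+3$. Let $\rho$ be a primitive $s$-th root of unity. Put
\[\lambda_i=1,\quad\xi_i=\rho^i,\quad\eta_i=\rho^{(d+2)i},\quad p_i=(\rho^i,\rho^{(d+2)i},\rho^{(d+1)i}).\]
The points lie on the conic $\eta^2=\xi$, so the first three are not collinear. Each moment has the form $\sum_i\rho^{ni}$. As $a$ increases, the classes $n$ modulo $s$ run through the following intervals.
\[\begin{array}{c|ccc}
&b=0&b=1&b=2\\\hline
j=0&[1,d+1]&[d+3,2d+2]&[2,d]\\
j=1&[d+2,2d+2]&[1,d]&\tau_1\colon[d+3,2d+1]\\
j=2&[d+1,2d+1]&\tau_2\colon[0,d-1]&
\end{array}\]
No equation has class $0$, so we have a solution, and $\tau_1=0$.

In Fourier modes of the logarithmic coordinates, the Jacobian splits into one block for each class, with rows $(1,a,b)$. For $1\le n\le d$, the exponents $(a,b)$ that occur are among $(n-1,0)$, $(n-1,1)$, $(n-2,2)$. For $n=d+1$ they are $(d,0)$ and $(0,0)$. For $n\ge d+2$ they are among $(n-d-3,1)$, $(n-d-2,0)$, $(n-d-1,0)$. In each case they are affinely independent. So the Jacobian is surjective, its kernel is the Lie algebra of $G$, and the normalized solution is simple.

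If $p$ varies too, the rows of the blocks become $(e_j,a,b)$. They remain independent when we add the exponent $(n-d-3,2)$ with $j=1$. So $\tau_1$ moves freely. Restoring the normalization by $G$ does not affect this to first order, since $\tau_1=0$. Varying only the $p_{i2}$ moves $\tau_2$ freely. Hence $(\tau_1,\tau_2)$ is generic on this branch.

Now make a triple move, with $r=d-1$. Rescaling the old $p_{i0}$ makes $\tau_0$ as small as we like, so it suffices to treat \eqref{block} with $\tau_0=0$. Since $l_0=r-1$, the equations for $j=0$ are solved by taking $w_{i0}$ proportional to $\prod_{k\ne i}(\xi_i-\xi_k)^{-1}$. This leaves $\xi$, $\eta$, the $w_{i1}$ and the $w_{i2}$ free. The invertibility of the Jacobian depends only on $\xi$ and the ratios $w_{i0}:w_{i1}:w_{i2}$, and these are generic. The products $w_{ij}\eta_i$ are generic too. So the proof of Lemma \ref{move} applies.
\end{proof}

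\begin{lemma}\label{finish}
We have $\nu_{d,2}\ge F(l-1,l,l+1)$ for $1\le l\le d-2$.
\end{lemma}

\begin{proof}
Triple moves lead to $(0,1,2)$, and a pair move leads to $(0,0,1)$. At this stage there are $m-1$ points, and only the equation $\mu_2(0,d)=0$ remains. Solve it with a last vector $x_m$ at $[0:0:1]$, taking $p_m=(0,0,1)$.

The resulting solutions of \eqref{eq} are nondegenerate. They are pairwise inequivalent, because $x_1,x_2,x_3,x_m$ form a fixed projective frame and $\lambda_1$ is fixed. They persist for generic $p$ nearby, where Proposition \ref{honest} applies.
\end{proof}

\subsection{Spreading the rows}

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemmas \ref{seed} and \ref{finish}, $\nu_{d,2}\ge1$ for all $d\ge5$. So we may assume that $d$ is large.

Consider triples $l_0<l_1<l_2$ with three different residues modulo $3$. Their \emph{gaps} are $(l_1-l_0,l_2-l_1)$. Let $A,B,C$ be the indices with residues $1,2,0$. Make the pair moves $\{A,B\}$ and $\{A,C\}$. Follow them by $\{B,C\}$, for an \emph{even round}, or by $\{A,B\}$, for a \emph{skew round}. These moves are allowed when the lengths are large and comparable, provided that $l_A\ne l_C+1$. Afterwards the residues are again distinct.

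An even round lowers every length by $2$. A skew round lowers $l_A,l_B,l_C$ by $3,2,1$. If the gaps are congruent to $1$, a skew round changes them by $(1,1)$, $(1,-2)$ or $(-2,1)$, according to the residue of $l_0$. If they are congruent to $2$, it changes them by the negatives of these vectors. At most two even rounds bring $l_0$ to any desired residue. So for $g\equiv1\pmod3$ we can follow the path of gaps
\[(g,g)\leftrightarrow(g+1,g+1)\leftrightarrow(g+3,g)\leftrightarrow(g+4,g+1)\leftrightarrow(g+3,g+3)\]
in either direction. Call this a \emph{passage}.

When $g=1$, we use triple moves in place of the even rounds. The skew rounds on this path satisfy $l_A\ne l_C+1$. Indeed, from $(1,1)$ and forwards from $(4,1)$ we have $A=0$, while backwards from $(4,1)$ we have $l_A=l_C+4$. When $g\ge4$, we add even rounds so that each passage has exactly $12$ rounds. It then lowers the mean length by $24$.

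Let $T=\lfloor d/48\rfloor-10$. Start from Lemma \ref{seed}, and pass from gaps $(1,1)$ to $(4,4)$. Make $T$ further passages upwards and then $T$ passages downwards. Return to gaps $(1,1)$, where the lengths are now bounded independently of $d$, and apply Lemma \ref{finish}.

In the $k$-th of the $2T$ passages, counted from either end, the gaps lie between $3k+1$ and $3k+5$ at the start of each round. The mean length is at least $24k+400$. So all $36$ moves are allowed. Each has $k\le r\le d$, and the two lengths involved differ by at least $k$. By Lemma \ref{move}, each move multiplies our lower bound by at least $r!\,k^r\ge\exp\big(r(2\log k-1)\big)$.

These moves account for all but $O(d)$ of the $m$ points. Therefore
\[\log\nu_{d,2}\ge(m-O(d))(2\log d-1)-144\,d\sum_{k=1}^T\log\frac dk=2m\log d-O(d^2).\]
Since $2m=d(d+3)+8$, the theorem follows.
\end{proof}

\section{Remaining questions}\label{quest}

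\begin{question}
Is there an exact formula for $\nu_{d,2}$ valid for all $d$? When $d=5$, there is no bilinear relation, and solutions on cubic curves must be removed as well. For larger $d$, one expects contributions from multiple curves.
\end{question}

\begin{question}
Does $d^{-1}\nu_{d,2}^{1/d^2}$ converge? Theorem \ref{growth} shows that it stays between two positive constants.
\end{question}

\begin{question}
For fixed $n\ge3$, is $\log\nu_{d,n}$ asymptotic to $n\binom{n+d}{n}\log d$? B\'ezout's theorem gives the upper bound. To imitate our lower bound, one would need a substitute for Proposition \ref{honest}.
\end{question}

\end{document}
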